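\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}

\title{The free energy of the Brownian polymer\\ in a Gaussian environment of arbitrary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a $d$-dimensional Brownian polymer in a Gaussian medium that is
Brownian in time and has a continuous homogeneous covariance in space. For every
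such covariance and every inverse temperature $\beta$, we determine the free
energy up to multiplicative constants, which are universal when the medium is
isotropic. For a medium of spatial regularity $H$, the order at low temperature
is $\beta^{2/(1+H)}$ if $H<1/2$, $\beta^{4/3}\log\beta$ if $H=1/2$, and
$\beta^{4/3}$ if $H>1/2$. This closes the gap between the bounds of Cadel, Tindel
and Viens. We also obtain asymptotic equivalents in the three regimes, with an
optimal remainder at $H=1/2$, and the exact constant for media of logarithmic
regularity.
\end{abstract}

\section{Introduction}

\subsection{Background, model, and motivation}

A directed polymer in a random environment gains energy by visiting favorable
regions, and pays in entropy to reach them. In continuous space it can exploit
fluctuations of the medium on arbitrarily small scales. Its free energy at low
temperature therefore depends on how rough the medium is. The purpose of this
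article is to describe that dependence.

The polymer is a standard Brownian motion $b$ in $\R^d$ started at $0$, with
expectation $E_b$. The environment is an independent centered Gaussian field $W$
on $\R_+\times\R^d$, with expectation $\E$ and covariance
\[
\E[W(t,x)W(s,y)]=(t\wedge s)\,Q(x-y).
\]
Our only standing assumption is that $Q$ is continuous and not constant. The
partition function and the free energy are
\[
Z_t=E_b\Big[\exp\Big(\beta\int_0^tW(ds,b_s)\Big)\Big],\qquad
p(\beta)=\lim_{t\to\infty}\frac1t\,\E[\log Z_t].
\]
The limit exists by superadditivity, and is also the almost sure limit of
$t^{-1}\log Z_t$; see \cite{RT} and \cite[Proposition 2.1]{CTV}. By a change of
time, $\kappa\,p(\kappa^{-1/2})$ is the Lyapunov exponent of the parabolic
Anderson model $du=\frac\kappa2\Delta u\,dt+u\circ W(dt,x)$. We measure the
regularity of $W$ through
\[
\psi(x)=Q(0)-Q(x),\qquad \bar\psi(r)=\sup_{|x|\le r}\psi(x).
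\]

Cadel, Tindel and Viens \cite{CTV}, following work of Florescu and Viens
\cite{FV} in dimension one, considered the condition
\begin{equation}\label{holder}
c_0|x|^{2H}\le\psi(x)\le c_1|x|^{2H}\qquad\text{for }|x|\le r_0,
\end{equation}
where $H\in(0,1]$ and $c_0,c_1,r_0>0$. For large $\beta$ they proved
\begin{equation}\label{old}
c\,\beta^{\max\{4/3,\,2/(1+H)\}}\le p(\beta)\le C\beta^{2-2H/(3H+1)}.
\end{equation}
The two exponents differ for every $H$. For regular covariances, the lower bound
$\beta^{4/3}$ is due to Cranston and Mountford \cite{CM}. Rael \cite{Ra} matched
it with an upper bound when $\psi(x)=O(|x|^2)$, which settles the order for
$H=1$. We know of no matching bounds for any $H<1$.

Related problems have recently been studied at zero temperature. Dembin, Elboim
and Peled \cite{DEP} found the fluctuation exponents of discrete minimal surfaces
in fractional Brownian media. Otto, Palmieri and Wagner \cite{OPW} showed that
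the maximal action per unit length of a discretized curve of length $L$, in a
one-dimensional Brownian potential, is equivalent to a constant times $\log L$.
Otto and Palmieri \cite{OP} obtained a bounded remainder for a variant of that
model. These two papers correspond to $d=1$ and $H=1/2$, and are the closest
precedents for our results at this value of $H$. The logarithm itself goes back
to Leighton and Shor \cite{LS}; see also Ding and Wirth \cite{DW}.

\subsection{Summary of results}

Our first theorem requires no regularity hypothesis and holds at all
temperatures. Set
\begin{equation}\label{Psi}
\Psi(\beta)=\inf_{r>0}\Big\{\beta^2\bar\psi(r)
+(d\beta^2)^{2/3}\int_r^\infty\Big(\frac{\bar\psi(u)}u\Big)^{2/3}\frac{du}u\Big\}.
\end{equation}
This quantity has a spectral counterpart. Write
$Q(x)=\int e^{i\xi\cdot x}\mu(d\xi)$, and let
\begin{equation}\label{shells}
\begin{gathered}
m_k=\mu(2^{k-1}<|\xi|\le2^k),\qquad \ell_k=d^{1/3}(2^km_k)^{2/3},\\
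\Lambda(\beta)=\sum_{k\in\Z}\min\{\beta^2m_k,\ \beta^{4/3}\ell_k\}.
\end{gathered}
\end{equation}
We call $Q$ \emph{cubic} if it is invariant under permutations and sign changes
of the coordinates. Every radial $Q$ is cubic.

\begin{theorem}\label{thm:general}
There are a universal constant $C$ and a constant $c_d>0$, depending only on $d$,
such that for every $Q$ and every $\beta>0$,
\[
c_d\Psi(\beta)\le p(\beta)\le C\Psi(\beta)\qquad\text{and}\qquad
c_d\Lambda(\beta)\le p(\beta)\le C\Lambda(\beta).
\]
If $Q$ is cubic, $c_d$ can be replaced by a universal constant.
\end{theorem}

We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants,
and $f\sim g$ when $f/g\to1$.

\begin{corollary}\label{cor:holder}
Under condition \eqref{holder}, in any dimension, we have for $\beta\ge2$
\[
p(\beta)\asymp
\begin{cases}
\beta^{2/(1+H)}&\text{if }0<H<1/2,\\
\beta^{4/3}\log\beta&\text{if }H=1/2,\\
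\beta^{4/3}&\text{if }1/2<H\le1.
\end{cases}
\]
\end{corollary}

Thus the lower bound in \eqref{old} has the correct order except at $H=1/2$,
where neither bound does. The next theorem turns these orders into equivalents.

\begin{theorem}\label{thm:limits}
The following hold as $\beta\to\infty$.
\begin{enumerate}
\item For every $Q$, the ratio $p(\beta)/\beta^{4/3}$ has a limit in
$(0,\infty]$. The limit is finite if and only if
$\int_0^1(\bar\psi(u)/u)^{2/3}\,du/u<\infty$. In particular it is finite under
\eqref{holder} with $H>1/2$.
\item For $H\in(0,1/2]$ there is a constant $A_{d,H}\in(0,\infty)$, depending
only on $d$ and $H$, such that if $\psi(x)\sim c_*|x|^{2H}$ as $x\to0$, with
$c_*>0$, then
\[
p(\beta)\sim
\begin{cases}
A_{d,H}\,(c_*\beta^2)^{1/(1+H)}&\text{if }H<1/2,\\
A_{d,1/2}\,(c_*\beta^2)^{2/3}\log\beta&\text{if }H=1/2.
\end{cases}
\]
Moreover $A_{d,H}\asymp d^{2H/(1+H)}$, with constants depending only on $H$.
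\item If $\psi(x)=c_*|x|+O(|x|^{1+\eps})$ as $x\to0$, with $c_*,\eps>0$, then
\[
p(\beta)=A_{d,1/2}\,(c_*\beta^2)^{2/3}\log\beta+O(\beta^{4/3}).
\]
\end{enumerate}
\end{theorem}

Part 3 applies for instance to $Q(x)=e^{-|x|}$. It is an analogue, at positive
temperature and in every dimension, of the estimate of \cite{OP}. Its remainder
cannot be $o(\beta^{4/3})$ in general, since replacing $Q$ by $4Q$ changes
$p(\beta)$ into $p(2\beta)$. The constants $A_{d,H}$ are obtained as limits, and
we have no closed form for them.

In the logarithmic scale, the order $\beta^2\log^{-2\gamma}\beta$ was found in
\cite{CTV}. Here the constant can be computed.

\begin{theorem}\label{thm:log}
If $\psi(x)\sim c_*\log^{-2\gamma}(1/|x|)$ as $x\to0$, with $c_*,\gamma>0$, then
$p(\beta)\sim\frac{c_*}2\,\beta^2\log^{-2\gamma}\beta$ as $\beta\to\infty$.
\end{theorem}

The proofs compare $p(\beta)$ with a ground state energy, and split the medium
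into independent dyadic frequency shells. For the upper bound, we blur the path
by a Gaussian noise suited to each shell, and bound the energy collected in that
shell by the information the blurred path carries. The underlying inequality is
that of Russo and Zou \cite{RZ} and Xu and Raginsky \cite{XR}. Related
PAC-Bayesian and rate-distortion bounds for suprema appear in \cite{AB,Liu}. For
the lower bound we build a path scale by scale, in the spirit of \cite{LS,DW}.
At $H=1/2$ we follow the plan of \cite{OPW,OP}, which is to prove approximate
additivity over scales. Their pointwise estimates on optimal curves are replaced
here by the information bound and an average over the cutting scale. As in
\cite{DEP,OPW}, we make constant use of the invariance of the medium under
time-dependent shifts.

Section 2 collects the tools. Section 3 proves Theorem \ref{thm:general},
Corollary \ref{cor:holder} and Theorem \ref{thm:log}. Section 4 proves Theorem
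\ref{thm:limits}. The letters $c,C$ denote positive constants whose values may
vary. They are universal unless we say otherwise.

\section{Preliminaries; partition function and ground state}

\subsection{Notation and comparison inequalities}

We absorb $\beta^2$ into the spectral measure and allow that measure to depend on
time. Fix $t>0$ and a finite measure $\nu$ on $[0,t]\times\R^d$, of total mass
$|\nu|$. Let $X$ be an isonormal process on $L^2(\nu;\mathbb C)$, viewed as a
real Hilbert space with scalar product $\operatorname{Re}\int f\bar g\,d\nu$. The
\emph{field of $\nu$} is a jointly measurable version of
\[
W(h)=X\big((s,\xi)\mapsto e^{i\xi\cdot h_s}\big),\qquad h\in C([0,t];\R^d).
\]
We identify a measure $\mu$ on $\R^d$ with $ds\otimes\mu$. In that case $W(h)$ is
the usual integral $\int_0^tW(ds,h_s)$. An atom of $\mu$ at $0$ only adds a
centered variable that does not depend on $h$, so we always discard it. We write
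$\psi_\mu(x)=\int(1-\cos\xi\cdot x)\,\mu(d\xi)$. The restrictions of $\mu$ to
$\{|\xi|\le R\}$, $\{|\xi|>R\}$ and $\{2^{k-1}<|\xi|\le2^k\}$ are denoted by
$\mu_{\le R}$, $\mu_{>R}$ and $\mu_k$.

The field of $\nu+\nu'$ is distributed as the sum of independent fields of $\nu$
and $\nu'$. If $U$ is a random continuous path independent of $W$, then for each
$h$, almost surely,
\begin{equation}\label{average}
E_U\,W(h+U)=X(\chi\,e^{i\xi\cdot h_s}),\qquad \chi(s,\xi)=E_U\,e^{i\xi\cdot U_s}.
\end{equation}
As a process in $h$, this has the law of the field of $|\chi|^2\nu$. In
particular $W(\cdot+z)$ has the law of $W$ for every deterministic path $z$. We
call this property \emph{shift invariance}.

Let $\mathcal V$ be the space of absolutely continuous paths with $h_0=0$ and
$\cE(h):=\frac12\int_0^t|\dot h_s|^2ds<\infty$. A \emph{strategy} is a random
element of $\mathcal V$ that takes finitely many values. It may depend on $W$ and
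on any other randomness, all of which $\E$ averages. Define
\[
\cL(\nu)=\E\log E_b\,e^{W(b)},\qquad
\cA(\nu)=\sup_{\text{strategies }h}\E[W(h)-\cE(h)].
\]
Equivalently, $\cA(\nu)$ is the supremum of $\E\max_{h\in S}[W(h)-\cE(h)]$ over
finite sets $S\subset\mathcal V$. For a measure $\mu$ on $\R^d$, the quantity
$\cA(\mu)$ is nonnegative, and it is superadditive in $t$ by concatenation of
strategies. We may therefore set
\[
F(\mu)=\lim_{t\to\infty}\frac{\cL(\mu)}t,\qquad
G(\mu)=\lim_{t\to\infty}\frac{\cA(\mu)}t=\sup_{t>0}\frac{\cA(\mu)}t\in[0,\infty].
\]
Then $p(\beta)=F(\beta^2\mu)$. If $S_\lambda\mu$ is the image of $\mu$ under
$\xi\mapsto\lambda\xi$, we have for $a,\lambda>0$
\begin{equation}\label{scaling}
F(\lambda^2S_\lambda\mu)=\lambda^2F(\mu),\qquad
G(aS_\lambda\mu)=(a\lambda)^{2/3}G(\mu).
\end{equation}
The first identity is Brownian scaling. For the second, substitute
$h_s=\lambda^{-1}h'_{s/\tau}$ with $\tau^3=a^{-1}\lambda^{-4}$. The field and the
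energy are then both multiplied by $\sqrt{a\tau}=\lambda^{-2}\tau^{-1}$.

We use three classical facts, in which $\Ent$ denotes relative entropy.
\begin{itemize}
\item The entropy inequality:
$\int f\,d\rho'\le\Ent(\rho'|\rho)+\log\int e^f d\rho$ for probability measures
$\rho,\rho'$, with equality when $\rho'$ is proportional to $e^f\rho$.
\item Gaussian concentration \cite[Chapter 5]{BLM}: an $L$-Lipschitz function
$\Phi$ of a standard Gaussian vector satisfies
$\E e^{\lambda(\Phi-\E\Phi)}\le e^{\lambda^2L^2/2}$. With $L^2=|\nu|$, this
applies to a finite maximum of variables $W(h)+\text{constant}$, and by
approximation to $\log E_be^{W(b)}$.
\item Talagrand's inequality \cite{T96}: if $\rho$ is the standard Gaussian law
on $\R^n$, any law $\rho'$ admits a coupling $(N,N')$ of $(\rho,\rho')$ with
$\frac12E|N-N'|^2\le\Ent(\rho'|\rho)$.
\end{itemize}

\begin{lemma}\label{lem:compare}
\begin{enumerate}
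\item[(i)] $\cL(\nu)\le\cL(\nu+\nu')\le\cL(\nu)+|\nu'|/2$, and
$\cA(\nu)\le\cA(\nu+\nu')$.
\item[(ii)] $F(\mu+\mu')\le\theta F(\theta^{-2}\mu)+(1-\theta)F((1-\theta)^{-2}\mu')$
for $0<\theta<1$.
\item[(iii)] If $\psi_\mu\le\psi_{\mu'}$ on $\R^d$, then $F(\mu)\le F(\mu')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Jensen's inequality applied to the field of $\nu'$, and (ii) is
H\"older's inequality. For (iii) we use the interpolation behind the
Sudakov--Fernique inequality \cite{Ch}. Take independent fields $W,W'$ of
$\mu,\mu'$ and paths $b^1,\dots,b^n$. By Gaussian integration by parts,
\[
\frac{d}{d\theta}\,\E\log\frac1n\sum_{i}e^{\sqrt\theta W'(b^i)+\sqrt{1-\theta}W(b^i)}
=\frac12\sum_{i,j}\E[\pi_i\pi_j]\int_0^t(\psi_{\mu'}-\psi_\mu)(b^i_s-b^j_s)\,ds\ge0,
\]
where the $\pi_i$ are the Gibbs weights. Now take independent Brownian paths and
let $n\to\infty$. The logarithms are uniformly integrable, because the empirical
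averages and their inverses have bounded expectations.
\end{proof}

We shall expand paths in the orthonormal basis of $L^2[0,t]$ given by
\[
\phi_j(s)=\sqrt{2/t}\,\sin(\omega_js),\qquad \omega_j=(j-\tfrac12)\pi/t,\qquad j\ge1.
\]
We write $\|\cdot\|$ for the $L^2[0,t]$ norm. If $h=\sum_jh^j\phi_j\in\mathcal V$,
with $h^j\in\R^d$, then $\cE(h)=\frac12\sum_j\omega_j^2|h^j|^2$. Since
$\omega_j\ge j/t$, every nonincreasing $f\ge0$ satisfies
\begin{equation}\label{sumint}
\sum_jf(\omega_j)\le t\int_0^\infty f(\omega)\,d\omega .
\end{equation}

\begin{lemma}\label{lem:temp}
If $\nu$ is carried by $\{|\xi|\le R\}$, then
\begin{equation}\label{temp1}
\cL(\nu)\le\cA(\nu)\le\cL\big(e^{|\xi|^2/R^2}\nu\big)+dR^2t/8,
\end{equation}
and consequently
\begin{equation}\label{temp2}
0\le\cA(\nu)-\cL(\nu)\le R^{-2}\int|\xi|^2d\nu+dR^2t/8 .
\end{equation}
Moreover $F(\mu)\le G(\mu)$ for every finite measure $\mu$.
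\end{lemma}

\begin{proof}
For $x\in(\R^d)^n$ put $f(x)=W(\sum_{j\le n}x_j\phi_j/\omega_j)$. This Gaussian
field is Lipschitz in mean square, so it has a continuous version. Let $\rho$ be
the standard Gaussian law on $(\R^d)^n$. Talagrand's inequality, applied to the
law proportional to $e^f\rho$, gives
\[
\log\int e^fd\rho\le\int\sup_y\big[f(x+y)-|y|^2/2\big]\,\rho(dx).
\]
For each $x$, the supremum has expectation at most $\cA(\nu)$, by continuity and
shift invariance. Under $\rho$, the argument of $W$ is a partial sum of the
Karhunen--Lo\`eve series of $b$. Letting $n\to\infty$, with uniform integrability
as in the previous proof, we get $\cL(\nu)\le\cA(\nu)$.

Next let $dU_s=-\frac12R^2U_s\,ds+db_s$ with $U_0=0$. Then $U_s$ is centered with
covariance $v(s)I$, where $v(s)\le R^{-2}$. By Girsanov's theorem, for
$h\in\mathcal V$ the law of $h+U$ has entropy
\[
\tfrac12E_U\int_0^t|\dot h_s-\tfrac12R^2U_s|^2ds\le\cE(h)+dR^2t/8
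\]
relative to Wiener measure. Let $\widetilde W$ be the field of
$e^{v(s)|\xi|^2}\nu$. For a finite set $S\subset\mathcal V$, the entropy
inequality yields
\[
\log E_be^{\widetilde W(b)}\ge\max_{h\in S}\big[E_U\widetilde W(h+U)-\cE(h)\big]-dR^2t/8 .
\]
By \eqref{average}, $E_U\widetilde W(\cdot+U)$ has the law of $W$. This proves
\eqref{temp1}. Lemma \ref{lem:compare}(i) and the bound $e^x-1\le2x$ on $[0,1]$
give \eqref{temp2}. Finally
$F(\mu)\le G(\mu_{\le R})+|\mu_{>R}|/2\le G(\mu)+|\mu_{>R}|/2$, and we let
$R\to\infty$.
\end{proof}

\subsection{An information bound}

For a strategy $h$ and a frequency $\Omega>0$, set
\begin{equation}\label{spectrum}
a_j=\frac{\omega_j^2}t\,\E|h^j|^2,\qquad
\bar a(\Omega)=\sum_ja_j\,w(\omega_j/\Omega),\qquad w(u)=\min\{u,1/u\}^{1/2}.
\end{equation}
Thus $\E\,\cE(h)=\frac t2\sum_ja_j$, and $\bar a(\Omega)$ measures the energy
spent per unit time at frequencies near $\Omega$.

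Given $R,\Omega>0$, the \emph{noise with parameters $(R,\Omega)$} is
\[
\zeta=\sum_j\sqrt{n_j}\,N_j\phi_j,\qquad
n_j=\frac1{R^2\Omega}\Big(1+\frac{\omega_j}\Omega\Big)^{-3/2}.
\]
Here the $N_j$ are independent standard Gaussian vectors in $\R^d$, independent
of everything else. The path $\zeta$ is continuous by Kolmogorov's criterion. The
vector $\zeta_s$ has covariance $v(s)I$ with $v=\sum_jn_j\phi_j^2$, and
\eqref{sumint} gives
\begin{equation}\label{noise}
v(s)\le4/R^2,\qquad \E\|\zeta\|^2\le2dt/R^2 .
\end{equation}

\begin{lemma}\label{lem:info}
Let $Y$ be a jointly measurable random field indexed by continuous paths. Suppose
that $\E e^{\lambda Y(y)}\le e^{\lambda^2V(y)/2}$ for every path $y$ and all
$\lambda\in\R$, where $V$ is deterministic, bounded and measurable. Let $h$ be a
strategy, and let $\zeta$ be the noise with parameters $(R,\Omega)$, independent
of $(Y,h)$. Then
\[
\E\,Y(h+\zeta)\le2\Big[t\Big(d\Omega+\frac{R^2\bar a(\Omega)}\Omega\Big)\,\E\,V(h+\zeta)\Big]^{1/2}.
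\]
In particular, if $W$ is the field of a measure $\mu$ carried by
$\{|\xi|\le R\}$, then for all $\Omega>0$
\begin{equation}\label{oneshell}
\E\,W(h)\le Ct\Big[|\mu|\Big(d\Omega+\frac{R^2\bar a(\Omega)}\Omega\Big)\Big]^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_h$ be the law of $h+\zeta$ given $h$. Put $s_j=\E|h^j|^2/d$, and let
$\rho$ be the law of $\sum_j\sqrt{n_j+s_j}\,N_j\phi_j$. The formula for the
relative entropy of Gaussian laws gives
\[
I:=\E\,\Ent(\rho_h|\rho)=\frac d2\sum_j\log(1+s_j/n_j).
\]
With $u_j=\omega_j/\Omega$ we have
\[
\frac{s_j}{n_j}=\frac{tR^2a_j}{d\Omega}\,\frac{(1+u_j)^{3/2}}{u_j^2}
\le\frac{3tR^2a_jw(u_j)}{d\Omega}\,\max\{1,u_j^{-5/2}\}.
\]
Since $\log(1+xy)\le x+\log y$ for $x\ge0$ and $y\ge1$, we deduce from
\eqref{sumint} that
\[
I\le\frac{3tR^2\bar a(\Omega)}{2\Omega}+\frac{5d}4\sum_j\log_+\frac\Omega{\omega_j}
\le2t\Big(d\Omega+\frac{R^2\bar a(\Omega)}\Omega\Big).
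\]
For $\lambda>0$, the entropy inequality reads
\[
\int\big(\lambda Y-\lambda^2V/2\big)\,d\rho_h\le\Ent(\rho_h|\rho)
+\log\int e^{\lambda Y-\lambda^2V/2}\,d\rho .
\]
As $\rho$ is deterministic, Jensen's inequality shows that the last term has
nonpositive expectation. Hence
$\E Y(h+\zeta)\le I/\lambda+\frac\lambda2\E V(h+\zeta)$, and we optimize in
$\lambda$.

For \eqref{oneshell}, take $Y(y)=X(e^{v(s)|\xi|^2/2}e^{i\xi\cdot y_s})$. Its
variance is at most $e^4t|\mu|$ by \eqref{noise}, and $\E Y(h+\zeta)=\E W(h)$ by
\eqref{average}.
\end{proof}

\section{Estimates of the free energy: general covariance}

In this section we set $D=d$ if $Q$ is cubic, and $D=1$ otherwise. In both cases,
for every radial function $f\ge0$ and every $x\in\R^d$,
\begin{equation}\label{iso}
\int f(\xi)(\xi\cdot x)^2\mu(d\xi)\le\frac{|x|^2}D\int f(\xi)|\xi|^2\mu(d\xi).
\end{equation}
This is the only way in which symmetry is used.

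\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
For every finite measure $\mu$ we have $G(\mu)\le C\sum_{k\in\Z}\ell_k$.
Consequently, for every $J\subset\Z$,
\begin{equation}\label{upperJ}
F(\mu)\le C\sum_{k\in J}\ell_k+\frac12\sum_{k\notin J}m_k .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\Sigma:=\sum_k\ell_k$ is positive and finite.

\step{Step 1: A time frequency for each shell.} We want different shells to draw
on different parts of the energy of the path. To this end we replace $(\ell_k)$
by a frequency envelope in the sense of Tao \cite{Tao}, and set
\[
q_k=\sum_{l\in\Z}2^{-|k-l|}\ell_l,\qquad \Omega_k=2^k\sqrt{q_k/d}.
\]
Then $q_k\ge\ell_k$, $\sum_kq_k=3\Sigma$ and $q_{k+1}\ge q_k/2$. The last
inequality gives $\Omega_{k+1}\ge\sqrt2\,\Omega_k$, so that
$\sum_kw(\omega/\Omega_k)\le C$ for all $\omega>0$. Therefore every strategy $h$
satisfies
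\begin{equation}\label{ortho}
t\sum_k\bar a(\Omega_k)\le C\,\E\,\cE(h).
\end{equation}

\step{Step 2: Summation.} Write $W=\sum_kW_k$, where $W_k$ is the field of
$\mu_k$. The series $\sum_kW_k(h)$ converges in $L^2$, since $h$ takes finitely
many values. From $m_k\le2^{-k}d^{-1/2}q_k^{3/2}$ we get $m_kd\Omega_k\le q_k^2$
and $m_k4^k/\Omega_k\le q_k$. Thus \eqref{oneshell}, with $R=2^k$ and
$\Omega=\Omega_k$, gives
\[
\E W_k(h)\le Ct\Big(q_k+\sqrt{q_k\,\bar a(\Omega_k)}\Big).
\]
By the Cauchy--Schwarz inequality and \eqref{ortho},
\[
\E W(h)\le Ct\Sigma+C\sqrt{t\Sigma\,\E\,\cE(h)}\le Ct\Sigma+\E\,\cE(h).
\]
This is the bound on $G$. To obtain \eqref{upperJ}, apply it to
$\sum_{k\in J}\mu_k$, and use $F\le G$ and Lemma \ref{lem:compare}(i).
\end{proof}

\subsection{Lower bound}

The following lemma superposes strategies for two independent fields. The only
loss is that the second strategy blurs the first field.

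\begin{lemma}\label{lem:glue}
Let $W'$ be the field of $\nu'$, let $\eta$ be a strategy, and put
$\chi(s,\xi)=\E e^{i\xi\cdot\eta_s}$. Then for every $\nu$,
\[
\cA(\nu+\nu')\ge\cA(|\chi|^2\nu)+\E[W'(\eta)-\cE(\eta)].
\]
Moreover $1-|\chi(s,\xi)|^2\le\E(\xi\cdot\eta_s)^2$.
\end{lemma}

\begin{proof}
Let $W$ be a field of $\nu$ independent of $W'$. Let $S'$ be the set of values of
$\eta$, and put $\bar\eta=\E\eta$. By \eqref{average},
\[
\overline W(h)=\sum_{z\in S'}\mathbf P(\eta=z)\,W(h-\bar\eta+z)
\]
has the law of the field of $|\chi|^2\nu$. Fix a finite set $S\subset\mathcal V$,
and let $h$ be a maximizer of $\overline W-\cE$ on $S$, chosen as a function of
$W$. By shift invariance, the conditional law of $(W'(h-\bar\eta+z))_{z\in S'}$
given $W$ is the law of $(W'(z))_{z\in S'}$. We can therefore construct $\eta'$
such that the pair $\big((W'(h-\bar\eta+z))_{z\in S'},\eta'\big)$ is independent
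of $W$ and has the law of $\big((W'(z))_{z\in S'},\eta\big)$.

The strategy $h'=h+\eta'-\bar\eta$ satisfies $\E W(h')=\E\overline W(h)$ and
$\E W'(h')=\E W'(\eta)$. Since $\eta'-\bar\eta$ is centered and independent of
$h$, we also have $\E\,\cE(h')\le\E\,\cE(h)+\E\,\cE(\eta)$. Taking the supremum
over $S$ proves the first claim. For the second, write
$|\chi|^2=\E\cos(\xi\cdot(\eta_s-\tilde\eta_s))$ with an independent copy
$\tilde\eta$ of $\eta$, and use $1-\cos x\le x^2/2$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $G(\mu)\ge c\,(D/d)^{1/3}\sum_{k\in\Z}\ell_k$.
\end{proposition}

\begin{proof}
We construct a strategy for each shell, and then superpose these strategies.

\step{Step 1: One shell on one time interval.} Fix $k$ with $m_k>0$, and let
$W_k$ be the field of $\mu_k$ on an interval $[0,\tau]$. The path will move along
the gradient of the medium at the origin. The normalized gradient
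$N=\tau^{-1/2}(X(i\xi_1),\dots,X(i\xi_d))$ has covariance
$\Gamma=\int\xi\xi^T\mu_k(d\xi)$. Set $\lambda=4^{-k}\sqrt{D/m_k}$. By
\eqref{iso},
\begin{equation}\label{Gamma}
\lambda^2\Gamma\le4^{-k}I,\qquad\lambda^2\operatorname{tr}\Gamma\le D4^{-k}.
\end{equation}
Let $N^{(n)}$ be the conditional expectations of $N$ along finite
$\sigma$-fields increasing to $\sigma(N)$. Put $f(s)=1-|2s/\tau-1|$ and
$\eta_s=\lambda f(s)N^{(n)}$. This strategy vanishes at $0$ and $\tau$, and by
\eqref{Gamma},
\begin{equation}\label{eta}
\E(\xi\cdot\eta_s)^2\le4^{-k}|\xi|^2,\qquad\E\,\cE(\eta)\le2D4^{-k}/\tau .
\end{equation}
Let $\Gamma^+$ be the pseudo-inverse of $\Gamma$. For fixed $x\in\R^d$, Gaussian
regression gives
\[
\E[W_k(\lambda fx)\mid N]=\tau^{-1/2}\int_0^\tau\!\!\int
\sin(\lambda f(s)\,\xi\cdot x)\;\xi\cdot\Gamma^+N\,\mu_k(d\xi)\,ds .
\]
We substitute $x=N^{(n)}$, take expectations, let $n\to\infty$, and integrate by
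parts in $N$. Since $\mu_k$ is carried by the range of $\Gamma$, we find
\[
\lim_{n\to\infty}\E W_k(\eta)=\frac\lambda{\sqrt\tau}\int_0^\tau\!\!\int
f(s)|\xi|^2e^{-\lambda^2f(s)^2\xi^T\Gamma\xi/2}\mu_k(d\xi)\,ds
\ge\frac{e^{-1/2}}8\sqrt{Dm_k\tau}.
\]
Choose $\tau$ so that $\frac1{16}\sqrt{Dm_k\tau}=4D4^{-k}/\tau$. For large $n$ we
then have
\[
\frac1\tau\E[W_k(\eta)-\cE(\eta)]\ge\frac{2D4^{-k}}{\tau^2}
=\frac{(D/d)^{1/3}\ell_k}{128}.
\]

\step{Step 2: All shells.} Repeat this construction on $\lfloor t/\tau\rfloor$
consecutive intervals, and stay at $0$ afterwards. Apply Lemma \ref{lem:glue}
together with \eqref{eta}, and let $t\to\infty$. For every $\mu'$ carried by
$\{|\xi|\le2^{k-1}\}$ we obtain
\[
G(\mu'+\mu_k)\ge G\big((1-4^{-k}|\xi|^2)\mu'\big)+(D/d)^{1/3}\ell_k/128 .
\]
This also holds if $m_k=0$. Start from $\frac32\mu_{\le2^K}$, and use this
inequality to remove the shells $K,K-1,\dots$ in turn. When shell $k$ is reached,
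its density has been multiplied by at least
$\prod_{i\ge1}(1-4^{-i})\ge2/3$, so what remains of it dominates $\mu_k$. Hence
$G(\frac32\mu)\ge\frac1{128}(D/d)^{1/3}\sum_{k\le K}\ell_k$ for all $K$. We
conclude by \eqref{scaling}.
\end{proof}

At high frequencies, the thermal motion averages the medium and the annealed
bound becomes accurate. We prove this by combining a second moment estimate with
concentration, a device from the theory of spin glasses \cite{T03}.

\begin{proposition}\label{prop:weak}
If $R>0$ and $0\le m\le|\mu_{>R}|$, then
\[
F(\mu)\ge\frac m2-m\Big(\frac{2m}{DR^2}\Big)^{1/2}.
\]
In particular $F(\mu)\ge\frac14\min\{|\mu_{>R}|,\,DR^2/32\}$.
\end{proposition}

\begin{proof}
Assume $m>0$. By monotonicity we may replace $\mu$ by the multiple of $\mu_{>R}$
of mass $m$, which still satisfies \eqref{iso}. Let $Q$ be its covariance, and put
$u(x)=\int|\xi|^{-2}\cos(\xi\cdot x)\,\mu(d\xi)$. Then $u$ is bounded and of class
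$C^2$, with $-\Delta u=Q$. The Cauchy--Schwarz inequality and \eqref{iso} give
$|\nabla u|^2\le m^2/(DR^2)$. If $b'$ is an independent copy of $b$, It\^o's
formula yields
\[
\int_0^tQ(b_s-b'_s)\,ds=u(0)-u(b_t-b'_t)+M_t,
\]
where $M$ is a continuous martingale with $\langle M\rangle_t\le2tm^2/(DR^2)$.
Hence $Z=E_be^{W(b)}$ satisfies $\E Z=e^{tm/2}$ and
\[
\frac{\E Z^2}{(\E Z)^2}=E_{b,b'}\exp\int_0^tQ(b_s-b'_s)\,ds
\le e^{B},\qquad B:=2\|u\|_\infty+\frac{tm^2}{DR^2}.
\]
By the Paley--Zygmund inequality, $\log Z\ge tm/2-\log2$ with probability at
least $e^{-B}/4$. By concentration,
$\mathbf P(\log Z\ge\E\log Z+x)\le e^{-x^2/(2tm)}$ for $x\ge0$. Therefore
\[
\E\log Z\ge tm/2-\log2-\sqrt{2tm(B+\log4)}.
\]
Divide by $t$ and let $t\to\infty$. The last assertion follows by taking
$m=\min\{|\mu_{>R}|,DR^2/32\}$.
\end{proof}

\subsection{Matching the two bounds}

\begin{proof}[Proof of Theorem \ref{thm:general}]
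Replacing $\mu$ by $\beta^2\mu$, we may take $\beta=1$. Write $F=F(\mu)$,
$\Lambda=\Lambda(1)$ and $\Psi=\Psi(1)$. In this proof $C'$ denotes constants that
depend only on $d/D$.

\step{Step 1: The spectral formula.} Taking $J=\{k:\ell_k\le m_k\}$ in
\eqref{upperJ} gives $F\le C\Lambda$. By Proposition \ref{prop:weak} we have
$F>0$, so there is an integer $K$ with $128F<D4^K\le512F$. The same proposition,
with $R=2^K$, then forces $\sum_{k>K}m_k\le4F$. Next, \eqref{temp1} gives
$G(e^{-1}\mu_{\le2^K})\le F+d4^K/8$. By Proposition \ref{prop:lower} we conclude
that
\begin{equation}\label{K}
d4^K+\sum_{k>K}m_k+\sum_{k\le K}\ell_k\le C'F .
\end{equation}
In particular $\Lambda\le C'F$.

\step{Step 2: From $\mu$ to $\bar\psi$.} Put $r_k=2^{-k}\sqrt d$ and
$T_k=\sum_lm_l\min\{1,4^{l-k}\}$. We claim that
\begin{equation}\label{T}
c\,T_k\le\bar\psi(r_k)\le2(d/D)\,T_k .
\end{equation}
The upper bound follows from $1-\cos y\le\min\{2,y^2/2\}$ and \eqref{iso}. For
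the lower bound, the subadditivity of $\sqrt\psi$ gives
$\psi(x)\le(1+|x|/r)^2\bar\psi(r)$. So, for a standard Gaussian vector $N$,
\[
4\bar\psi(r_k)\ge E\,\psi(2^{-k}N)=\int\big(1-e^{-4^{-k}|\xi|^2/2}\big)\mu(d\xi)\ge c\,T_k .
\]
The function $\bar\psi$ is nondecreasing and satisfies
$\bar\psi(2r)\le4\bar\psi(r)$. We may thus discretize \eqref{Psi} along the
$r_k$, and \eqref{T} gives
\[
c\inf_{n\in\Z}\Theta_n\le\Psi\le C'\inf_{n\in\Z}\Theta_n,\qquad
\Theta_n=T_n+\sum_{k\le n}d^{1/3}(2^kT_k)^{2/3}.
\]

\step{Step 3: Conclusion.} We have $T_k\ge m_k$ and $T_n\ge\sum_{k>n}m_k$. Hence
\eqref{upperJ} with $J=\{k\le n\}$ gives $F\le C\Theta_n$ for every $n$, and so
$F\le C\Psi$. Conversely, for $k\le K$,
\[
2^kT_k\le\sum_{l\le K}2^{-|k-l|}\,2^lm_l+2^k\sum_{l>K}m_l .
\]
By the subadditivity of $x\mapsto x^{2/3}$ and by \eqref{K},
\[
\sum_{k\le K}d^{1/3}(2^kT_k)^{2/3}\le C\sum_{l\le K}\ell_l
+C(d4^K)^{1/3}\Big(\sum_{l>K}m_l\Big)^{2/3}\le C'F .
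\]
The term $k=K$ on the left is $(d4^K)^{1/3}T_K^{2/3}\ge F^{1/3}T_K^{2/3}$, so
$T_K\le C'F$ as well. Thus $\Psi\le C'\Theta_K\le C'F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:holder}]
Under \eqref{holder} we have $\bar\psi(u)\asymp\min\{u,1\}^{2H}$, with constants
depending on $Q$. For $r\ge1$, the expression in braces in \eqref{Psi} is at
least of order $\beta^2$. For $r\le1$ it is of order
\begin{equation}\label{bracket}
\beta^2r^{2H}+(d\beta^2)^{2/3}\Big(1+\int_r^1u^{(4H-2)/3}\,\frac{du}u\Big).
\end{equation}
For large $\beta$ the infimum is attained, up to constants, at
$r=(d/\beta)^{1/(1+H)}$. Its order is $d^{2H/(1+H)}\beta^{2/(1+H)}$ if $H<1/2$,
$d^{2/3}\beta^{4/3}\log\beta$ if $H=1/2$, and $d^{2/3}\beta^{4/3}$ if $H>1/2$. On
a bounded range of $\beta\ge2$, the claim follows from
$0<p(2)\le p(\beta)\le\beta^2Q(0)/2$.
\end{proof}

\subsection{Logarithmic regularity scale}

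\begin{proof}[Proof of Theorem \ref{thm:log}]
Fix $\eps\in(0,1)$.

\step{Step 1: The tail of $\mu$.} For a standard Gaussian vector $N$, let
\[
L(R)=E\,\psi(N/R)=\int\big(1-e^{-|\xi|^2/(2R^2)}\big)\mu(d\xi).
\]
The function $\psi$ is bounded. For any $\delta>0$, we have
$R^{-\delta}\le|N|\le R^\delta$ outside an event of probability $O(R^{-\delta})$.
It follows that $L(R)\sim c_*\log^{-2\gamma}R$ as $R\to\infty$. Moreover
\[
\big(1-e^{-R^{2\delta}/2}\big)|\mu_{>R}|\le L(R^{1-\delta}),\qquad
L(R^{1+\delta})\le|\mu_{>R}|+R^{-2\delta}|\mu| .
\]
Since $\delta$ is arbitrary, $|\mu_{>R}|\sim c_*\log^{-2\gamma}R$.

\step{Step 2: Lower bound.} Apply Proposition \ref{prop:weak} to $\beta^2\mu$,
with $R=\beta$ and $m=\beta^2|\mu_{>\beta}|=o(R^2)$. This gives
$p(\beta)\ge(\frac12-o(1))\,c_*\beta^2\log^{-2\gamma}\beta$.

\step{Step 3: Upper bound.} Let $R=\beta^{1-\eps}$. Proposition \ref{prop:upper}
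gives $G(\mu_{\le R})=O(R^{2/3})$. Therefore
\[
p(\beta)\le\beta^{4/3}G(\mu_{\le R})+\frac{\beta^2}2|\mu_{>R}|
=O(\beta^{2-2\eps/3})+\frac{c_*+o(1)}{2(1-\eps)^{2\gamma}}\,\beta^2\log^{-2\gamma}\beta .
\]
Letting $\eps\to0$ finishes the proof.
\end{proof}

\section{Estimates of the free energy: equivalents in the H\"older scale}

For $H\in(0,1)$, let $\sigma^H$ be the multiple of $|\xi|^{-d-2H}d\xi$ for which
$\int(1-\cos\xi\cdot x)\,\sigma^H(d\xi)=|x|^{2H}$. It satisfies
$S_\lambda\sigma^H=\lambda^{2H}\sigma^H$. Our reference medium has the finite
spectral measure $\sigma^H_{>1}$, and we write $\psi_H=\psi_{\sigma^H_{>1}}$. This
function is continuous and positive away from $0$. By the Riemann--Lebesgue lemma
it has a positive limit at infinity. Hence
\begin{equation}\label{psiH}
\psi_H(x)=|x|^{2H}+O(|x|^2),\qquad\psi_H(x)\asymp\min\{|x|,1\}^{2H},
\end{equation}
with constants depending on $d$ and $H$.

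\subsection{The ground state at the critical exponent}

Throughout this subsection we consider finite measures such that
\begin{equation}\label{tail}
|\mu_{>r}|\le M/r\qquad\text{for all }r>0,
\end{equation}
and constants may depend on $d$ and $M$, but never on $t$. Condition \eqref{tail}
implies
\begin{equation}\label{tail2}
\ell_k\le C,\qquad\int|\xi|^2\mu_{\le R}(d\xi)\le2MR .
\end{equation}
Apply \eqref{temp2} to $\beta^2\mu_{\le R}$ with $R=\beta^{2/3}$, and treat
$\beta^2\mu_{>R}$ by Lemma \ref{lem:compare}(i). This gives
\begin{equation}\label{cutoff}
\big|F(\beta^2\mu)-\beta^{4/3}G(\mu_{\le\beta^{2/3}})\big|\le C\beta^{4/3}.
\end{equation}
So the temperature acts as a frequency cutoff, and it remains to evaluate $G$ up
to a bounded error.

Given $R\ge1$, write $W=W_-+W_+$, where $W_-$ and $W_+$ are the fields of
$\mu_{\le R}$ and $\mu_{>R}$. Likewise write a path as $y=y_-+y_+$, where $y_-$ is
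its projection on the modes $\phi_j$ with $\omega_j\le R$. This decomposition is
orthogonal for both $\|\cdot\|^2$ and $\cE$. For $\theta\in\{0,1\}$ put
\[
\cA^\theta(\mu)=\sup_{\text{strategies }h}\E\big[W(h)-\cE(h)-\theta\|h\|^2\big],
\]
so that $\cA^0=\cA$.

\begin{lemma}\label{lem:split}
Assume \eqref{tail}. Let $h$ be a strategy, let $R\ge1$, and set $B=1+\bar a(R)$.
Then
\begin{align}
\E[W_-(h)-W_-(h_-)]&\le CtB^{5/6},\label{splitlow}\\
\E[W_+(h)-\cE(h_+)]&\le\cA^\theta(\mu_{>R})+CtB^{1/3}+\theta tB.\label{splithigh}
\end{align}
\end{lemma}

\begin{proof}
Both estimates follow from Lemma \ref{lem:info}.

\step{Step 1: Setup.} Let $\zeta$ be the noise with parameters $R$ and
$\Omega=RB^{2/3}$. Since $w(u/K)\le\sqrt K\,w(u)$ for $K\ge1$, we have
$\bar a(\Omega)\le B^{4/3}$. Lemma \ref{lem:info} thus takes the form
\begin{equation}\label{info2}
\E Y(h+\zeta)\le C\big[tRB^{2/3}\,\E V(h+\zeta)\big]^{1/2}.
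\end{equation}
From \eqref{spectrum} and \eqref{noise} we also get
\begin{equation}\label{sizes}
\E\|h_+\|^2\le tB/R^2,\qquad\E\|\zeta_\pm\|^2\le2dt/R^2,\qquad\E\,\cE(\zeta_-)\le dt .
\end{equation}

\step{Step 2: Low frequencies.} Let $v(s)I$ and $v_-(s)I$ be the covariances of
$\zeta$ and $\zeta_-$ at time $s$, so that $v_-\le v\le4/R^2$. With $X$ the
isonormal process that defines $W_-$, set
\[
Y(y)=X\big(e^{v(s)|\xi|^2/2}e^{i\xi\cdot y(s)}-e^{v_-(s)|\xi|^2/2}e^{i\xi\cdot y_-(s)}\big).
\]
By \eqref{average}, $\E Y(h+\zeta)=\E[W_-(h)-W_-(h_-)]$. For $|\xi|\le R$, the
argument of $X$ is bounded, and its modulus is at most
$C|\xi|(R^{-1}+|y_+(s)|)$. By \eqref{tail2}, the variance $V(y)$ of $Y(y)$ is
therefore at most $CR(tR^{-2}+\|y_+\|^2)$. Then \eqref{sizes} gives
$\E V(h+\zeta)\le CtB/R$, and \eqref{splitlow} follows from \eqref{info2}.

\step{Step 3: High frequencies.} Let $S$ be the set of values of $h$, and put
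\[
\Phi(y)=\max_{z\in S}\big[W_+(z)-\cE(z-y_-)-\theta\|z-y_-\|^2\big].
\]
For deterministic $y$, shift invariance gives
$\varphi(y):=\E\Phi(y)\le\cA^\theta(\mu_{>R})$. By Gaussian concentration and
\eqref{tail}, the field $Y=\Phi-\varphi$ satisfies the hypothesis of Lemma
\ref{lem:info} with $V=tM/R$. Thus \eqref{info2} gives
\[
\E\Phi(h+\zeta)\le\cA^\theta(\mu_{>R})+CtB^{1/3}.
\]
On the other hand, the choice $z=h$ shows that
\[
\Phi(h+\zeta)\ge W_+(h)-\cE(h_+)-\cE(\zeta_-)-\theta\|h_+\|^2-\theta\|\zeta_-\|^2 .
\]
Together with \eqref{sizes}, this proves \eqref{splithigh}.
\end{proof}

If $\mu$ has bounded support, then $\cA(\mu)<\infty$ by Proposition
\ref{prop:upper}. Call a strategy $h$ \emph{good} for $\mu$ if
$\E[W(h)-\cE(h)]\ge\cA(\mu)-t$. Adding \eqref{splitlow} and \eqref{splithigh} with
$\theta=0$, we see that a good strategy satisfies, for every $R\ge1$,
\begin{equation}\label{sub}
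\cA(\mu)\le\cA(\mu_{>R})+\E[W_-(h_-)-\cE(h_-)]+Ct\,(1+\bar a(R))^{5/6}.
\end{equation}
Because $5/6<1$, this inequality controls $\bar a$ itself.

\begin{lemma}\label{lem:apriori}
Assume that $\mu$ satisfies \eqref{tail}, has bounded support, and has mass at
most $M$. Then every good strategy satisfies $\bar a(R)\le C(1+\log R)$ for all
$R\ge1$.
\end{lemma}

\begin{proof}
Let $\Sigma(R)=\sum_{\omega_j\le R}a_j=2\E\,\cE(h_-)/t$. By Proposition
\ref{prop:upper}, \eqref{tail2} and the bound $|\mu|\le M$,
\[
\E\big[W_-(h_-)-\tfrac12\cE(h_-)\big]\le\tfrac12\cA(4\mu_{\le R})\le Ct(1+\log R).
\]
Insert this in \eqref{sub} and use $\cA(\mu_{>R})\le\cA(\mu)<\infty$. We obtain
\begin{equation}\label{boot}
\Sigma(R)\le C(1+\log R)+C\bar a(R)^{5/6}.
\end{equation}
The number $\Sigma^*=\sup_{R\ge1}\Sigma(R)/(1+\log R)$ is finite, since
$\sum_ja_j<\infty$. By the definition of $\bar a$,
\[
\bar a(R)\le\frac12\int_1^\infty\Sigma(Ru)\,u^{-3/2}du\le C\Sigma^*(1+\log R).
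\]
Now \eqref{boot} gives $\Sigma^*\le C+C(\Sigma^*)^{5/6}$. Hence $\Sigma^*\le C$,
and the last display proves the lemma.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $g(n)=G(\sigma^{1/2}\mathbf 1_{\{1<|\xi|\le e^n\}})$ for real $n\ge0$. There
is $\alpha_d\in(0,\infty)$ such that $g(n)=\alpha_dn+O(1)$.
\end{proposition}

\begin{proof}
Write $\sigma(x,y)$ for the restriction of $\sigma^{1/2}$ to
$\{e^x<|\xi|\le e^y\}$. These measures satisfy \eqref{tail} with a constant $M$
depending only on $d$, and they have mass at most $M$ when $x\ge0$. By
\eqref{scaling}, $G(\sigma(x,y))=g(y-x)$. The function $g$ is finite and
nondecreasing.

\step{Step 1: Subadditivity on average.} Let $n\ge1$, and let $h$ be good for
$\mu=\sigma(0,n)$. Since $\cA\le tG$, inequality \eqref{sub} with $R=e^x$ gives
\[
\cA(\mu)/t\le g(n-x)+g(x)+C\big(1+\bar a(e^x)\big),\qquad0\le x\le n .
\]
By Proposition \ref{prop:upper},
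\[
\tfrac12\E\,\cE(h)=\E[W(h)-\tfrac12\cE(h)]-\E[W(h)-\cE(h)]\le\tfrac12\cA(4\mu)+t\le Ctn .
\]
Therefore $\int_\R\bar a(e^x)\,dx=4\sum_ja_j\le Cn$. Averaging over $x\in[0,n]$
and letting $t\to\infty$, we find
\begin{equation}\label{avsub}
g(n)\le\frac2n\int_0^ng(x)\,dx+C .
\end{equation}

\step{Step 2: A confined strategy.} Let $y>0$ and $\mu'=\sigma(0,y)$, with field
$W'$. Apply \eqref{splithigh} with $R=1$ and $\theta=1$ to a good strategy for
$\mu'$. Here $W'_+=W'$, and $\bar a(1)\le C$ by Lemma \ref{lem:apriori}. We get
$\cA(\mu')\le\cA^1(\mu')+Ct$. So there is a strategy $\eta$ with
\[
\E[W'(\eta)-\cE(\eta)]-\E\|\eta\|^2\ge\cA(\mu')-Ct .
\]
The first expectation is at most $\cA(\mu')$. Hence
\begin{equation}\label{confined}
\E\|\eta\|^2\le Ct,\qquad\E[W'(\eta)-\cE(\eta)]\ge\cA(\mu')-Ct .
\end{equation}

\step{Step 3: Superadditivity.} Let $x>0$ and $\mu=\sigma(-x,0)$, and let $\chi$
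be associated with $\eta$ as in Lemma \ref{lem:glue}. By \eqref{tail2} and
\eqref{confined}, the measure $(1-|\chi|^2)\,ds\,\mu(d\xi)$ has mass at most
$\E\|\eta\|^2\int|\xi|^2d\mu\le Ct$. Lemma \ref{lem:temp} with $R=1$ and Lemma
\ref{lem:compare}(i) then give
\[
\cA(|\chi|^2\mu)\ge\cL(|\chi|^2\mu)\ge\cL(\mu)-Ct\ge\cA(\mu)-Ct .
\]
By Lemma \ref{lem:glue} and \eqref{confined},
$\cA(\mu+\mu')\ge\cA(\mu)+\cA(\mu')-Ct$. Letting $t\to\infty$, we obtain
\begin{equation}\label{super}
g(x+y)\ge g(x)+g(y)-C .
\end{equation}

\step{Step 4: Conclusion.} Put $u(n)=2n^{-2}\int_0^ng$. Average \eqref{super}
over $x+y=n$ and combine the result with \eqref{avsub}. This gives
$|g(n)-nu(n)|\le C$ for $n\ge1$. The function $u$ is locally Lipschitz, and
$u'(n)=2n^{-2}(g(n)-nu(n))=O(n^{-2})$ almost everywhere. Hence
$u(n)=\alpha_d+O(1/n)$ for some finite $\alpha_d$, and $g(n)=\alpha_dn+O(1)$.
Proposition \ref{prop:lower} shows that $\alpha_d>0$.
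\end{proof}

To pass to other covariances, we need to know that adding a smoother medium
affects only the remainder.

\begin{lemma}\label{lem:perturb}
Let $\mu$ be a finite measure satisfying \eqref{tail}, and let $\mu'$ be a
positive multiple of $\sigma^{H'}_{>1}$ with $1/2<H'<1$. Then
$F(\beta^2(\mu+\mu'))\le F(\beta^2\mu)+O(\beta^{4/3})$.
\end{lemma}

\begin{proof}
Increase $M$ so that $\mu+\mu'$ satisfies \eqref{tail} and has mass at most $M$.
Constants may now also depend on $\mu'$. By \eqref{cutoff}, it suffices to show
that $\cA((\mu+\mu')_{\le L})\le\cA(\mu_{\le L})+Ct$ uniformly in $L$.

Let $h$ be good for $(\mu+\mu')_{\le L}$. Write the field of this measure as
$W+\sum_{k\ge1}W'_k$, where $W$ is the field of $\mu_{\le L}$ and $W'_k$ is the
field of the $k$-th shell of $\mu'_{\le L}$. By \eqref{oneshell} with
$R=\Omega=2^k$, and by Lemma \ref{lem:apriori},
\[
\E W'_k(h)\le Ct\,\big(k\,2^{(1-2H')k}\big)^{1/2}.
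\]
This is summable in $k$. Since $\E[W(h)-\cE(h)]\le\cA(\mu_{\le L})$, the claim
follows.
\end{proof}

\subsection{Identification of the limits}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
Implicit constants may now depend on $d$, on $Q$, and on the auxiliary
parameters, but not on $\beta$.

\step{Step 1: Proof of part 1.} By Lemma \ref{lem:temp} and \eqref{scaling},
$p(\beta)\le\beta^{4/3}G(\mu)$. Fix $L>0$. For large $\beta$, apply \eqref{temp2}
to $\beta^2\mu_{\le L}$ with $R=\sqrt\beta$. This gives
$p(\beta)\ge\beta^{4/3}G(\mu_{\le L})-O(\beta)$. For fixed $t$ and a fixed finite
set of paths, the field of $\mu_{\le L}$ converges in $L^2$ to that of $\mu$ as
$L\to\infty$. Hence $\sup_LG(\mu_{\le L})=G(\mu)$, and
\[
\lim_{\beta\to\infty}\beta^{-4/3}p(\beta)=G(\mu).
\]
Since $\bar\psi(r)>0$ for $r>0$ and $\bar\psi(0+)=0$, definition \eqref{Psi} shows
that
\[
\lim_{\beta\to\infty}\beta^{-4/3}\Psi(\beta)
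=d^{2/3}\int_0^\infty\Big(\frac{\bar\psi(u)}u\Big)^{2/3}\frac{du}u .
\]
This integral is positive, and it converges at infinity because $\bar\psi$ is
bounded. Theorem \ref{thm:general} now gives part 1.

\step{Step 2: The reference media.} Put $f_H(a)=F(a\sigma^H_{>1})$. If
$a=\lambda^{2+2H}$, then
$a\sigma^H_{>1}=\lambda^2S_\lambda(\sigma^H_{>1/\lambda})$. By \eqref{scaling},
\[
a^{-1/(1+H)}f_H(a)=F(\sigma^H_{>1/\lambda}).
\]
The right-hand side is positive and nondecreasing in $\lambda$. For $H<1/2$ it is
bounded, by Corollary \ref{cor:holder} and \eqref{psiH}. We define $A_{d,H}$ as
its limit, so that $f_H(a)\sim A_{d,H}\,a^{1/(1+H)}$. For $H=1/2$, estimate
\eqref{cutoff} and Proposition \ref{prop:linear} give
\begin{equation}\label{refcrit}
f_{1/2}(\beta^2)=A_{d,1/2}\,\beta^{4/3}\log\beta+O(\beta^{4/3}),\qquad
A_{d,1/2}:=\tfrac23\alpha_d .
\end{equation}

\step{Step 3: Proof of part 2.} Let $0<\delta<c_*$ and $0<\theta<1$. By
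\eqref{psiH} and the hypothesis on $\psi$, there is a constant $C_\delta$ such
that
\[
|\psi-c_*\psi_H|\le\delta\psi_H+C_\delta\psi_{3/4}\qquad\text{on }\R^d .
\]
Indeed, the first term suffices near the origin and the second suffices
elsewhere. By Corollary \ref{cor:holder}, $f_{3/4}(\beta^2)=O(\beta^{4/3})$. Parts
(ii) and (iii) of Lemma \ref{lem:compare} therefore give
\begin{align*}
p(\beta)&\le\theta f_H\big((c_*+\delta)\theta^{-2}\beta^2\big)+O(\beta^{4/3}),\\
f_H\big((c_*-\delta)\theta^2\beta^2\big)&\le\theta\,p(\beta)+O(\beta^{4/3}).
\end{align*}
By Step 2, the error terms are negligible for $H\le1/2$. Let $\beta\to\infty$,
and then $\delta\to0$ and $\theta\to1$. This yields the stated equivalents.

To find the order of $A_{d,H}$, consider the radial covariance
$Q(x)=\exp(-|x|^{2H})$, for which $c_*=1$. For this $Q$, both Theorem
\ref{thm:general} and the relation $\bar\psi(u)\asymp\min\{u,1\}^{2H}$ hold with
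universal constants. The evaluation of \eqref{bracket} then gives
$A_{d,H}\asymp d^{2H/(1+H)}$, with constants depending only on $H$.

\step{Step 4: Proof of part 3.} We may assume $\eps<1$. Put $H'=(1+\eps)/2$. By
\eqref{psiH}, we have $|\psi-c_*\psi_{1/2}|\le C\psi_{H'}$ on $\R^d$. Also
$\bar\psi(r)\le Cr$ for all $r>0$, so $\mu$ satisfies \eqref{tail} by \eqref{T}.
The measure $c_*\sigma^{1/2}_{>1}$ satisfies \eqref{tail} too. Applying Lemma
\ref{lem:compare}(iii) and Lemma \ref{lem:perturb} in both directions, we obtain
\[
p(\beta)=f_{1/2}(c_*\beta^2)+O(\beta^{4/3}).
\]
Together with \eqref{refcrit}, this completes the proof.
\end{proof}

\end{document}
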